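\documentclass{elsarticle}
\usepackage{amsmath,amssymb}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\ch}{\operatorname{ch}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\newproof{proof}{Proof}

\begin{document}

\title{A structure theorem for the independent sets of the derangement graph of $\PGL(2,q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be an intersecting subset of $\PGL(2,q)$ in its action on the projective line. We prove that all but at most $Cq^2/|S|$ elements of $S$ lie in one coset of a point stabilizer or, when $q$ is a square, in one translate of $\PGL(2,\sqrt q)$ or of the set of Hermitian matrices. Here $C$ is an absolute constant, and the bound is best possible apart from its value. Hence, if $q$ is not a square, all but $O(q)$ elements of $S$ agree at a common point. For large square $q$ the exact bound is $q^{3/2}-q$, and we determine the sets that attain it.
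\end{abstract}

\maketitle

\section{Introduction}

The Erd\H{o}s-Ko-Rado theorem~\cite{EKR} describes the largest intersecting families of sets, and it has analogues in many permutation groups. We consider $G=\PGL(2,q)$ acting on the projective line. A subset of $G$ is \emph{intersecting} if any two of its elements agree at some point, that is, if it is independent in the derangement graph. A \emph{star} is a coset of a point stabilizer. Meagher and Spiga~\cite{MS} proved that an intersecting set has at most $q(q-1)$ elements, with equality only for stars. The analogous questions for $\PSL(2,q)$ and $\PGL(n,q)$ were settled in~\cite{LPSX} and~\cite{Sp}.

Much less is known about smaller intersecting sets. Plaza~\cite{Pl} showed that those of size close to $q(q-1)$ lie in a star. The strongest published result that we know is due to Adriaensen~\cite{Ad}, who obtained this conclusion for all sets of size at least $q^2/\sqrt2+2\sqrt2q+8$.

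In this paper we describe the intersecting sets of every size above a constant multiple of $q$. In this range stars are not the only examples. If $q=r^2$, then the subgroup $\PGL(2,r)$ is intersecting, and so is the set of elements represented by Hermitian matrices. These sets have $r^3-r$ and $r^3+r$ elements. A \emph{Baer set} is a translate $g_1Kg_2$, where $K$ is one of these two sets and $g_1,g_2\in G$. Our main theorem says that there is essentially nothing else.

\begin{theorem}\label{main}
There is an absolute constant $C$ with the following property. For every prime power $q$ and every intersecting set $S$ of $\PGL(2,q)$, there is a set $F$, which is a star or (if $q$ is a square) a Baer set, such that
\[
|S|\cdot|S\setminus F|\le Cq^2 .
\]
\end{theorem}

The order $q^2$ is optimal for every $q$, and for even $q$ it is attained at every scale of $|S|$; see Section~\ref{comments}. Following the terminology for set systems (see~\cite{Ku}), the \emph{diversity} $\dv(S)$ is the least number of elements of $S$ outside a star.

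\begin{corollary}\label{cor}
Let $S$ be an intersecting set of $\PGL(2,q)$.
\begin{enumerate}
\item[(i)] If $q$ is not a square, then $\dv(S)\le\sqrt C\,q$.
\item[(ii)] If $q$ is a sufficiently large square, then $\dv(S)\le q^{3/2}-q$, with equality if and only if $S$ is a Baer set.
\end{enumerate}
\end{corollary}

The graphs of the elements of $S$ are curves on $\mathbb P^1\times\mathbb P^1$ that meet only in rational points. We use this to construct an unstable vector bundle, and from it a linear relation on $S$ whose coefficients are $p$-th powers of small degree, where $p$ is the characteristic. Several ideas are borrowed. The instability argument is that of Schwarzenberger~\cite{Sc}, Bogomolov~\cite{Bo} and Reider~\cite{Re}, and the use of Chern numbers for arrangements of curves goes back to Hirzebruch~\cite{Hi}. Lemma~\ref{lambda} is in the spirit of R\'edei~\cite{Red} and of St\"ohr and Voloch~\cite{SV}. Lemma~\ref{absorb} is a version of Adriaensen's argument~\cite{Ad} that a point lies on either few or many members of the family.

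Section~\ref{general} contains a lemma on vector bundles, and Section~\ref{pgl} the geometry of $G$ and some counting. The main work is in Section~\ref{aux}. Theorem~\ref{main} and Corollary~\ref{cor} are deduced in Section~\ref{proof}, and Section~\ref{comments} gives examples and a problem.

\section{General results}\label{general}

Let $k$ be the algebraic closure of $\F_q$ and let $Y=\mathbb P^1\times\mathbb P^1$ over $k$, with affine coordinates $x,y$. Let $X$ be the blow-up of $Y$ at $m$ distinct points $P$. The Picard group of $X$ has a basis consisting of the classes $H_1,H_2$ of the lines $x=\mathrm{const}$, $y=\mathrm{const}$ and the exceptional curves $E_P$. Put $H=H_1+H_2$ and $E=\sum E_P$. The canonical class is $K=-2H+E$, so $K^2=8-m$ and $K\cdot H=-4$. We use the Riemann-Roch theorem, Serre duality and the Hodge index theorem, all of which hold in every characteristic~\cite{Ha}.

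\begin{lemma}\label{unstable}
Let $\cE$ be a vector bundle of rank two on $X$ with $c_1(\cE)=-\Theta$ and $c_2(\cE)\le c$, where $\Theta^2>4c>0$ and $\Theta\cdot H>0$. Then there is a non-zero map $\cO(-\Phi)\to\cE$ with
\[
2\Phi\cdot H<\Theta\cdot H\qquad\text{and}\qquad \Theta\cdot\Phi\le c+4c^2/\Theta^2 .
\]
\end{lemma}

\begin{proof}
Choose a divisor $\Gamma$ such that all coordinates of $\Xi=2\Gamma-\Theta-K$ in the above basis are $0$ or $1$. Then $\Xi^2\ge -m$ and $0\le\Xi\cdot H\le2$. By Riemann-Roch,
\[
\chi(\cE(\Gamma))=2+\tfrac14\left(\Xi^2-K^2+\Theta^2-4c_2(\cE)\right)>0 .
\]
Since $\cE^*\cong\cE(\Theta)$, Serre duality shows that $\cE(\Gamma')$ has a non-zero section for $\Gamma'=\Gamma$ or for $\Gamma'=\Theta+K-\Gamma$. In both cases $(\Theta-2\Gamma')\cdot H=4\mp\Xi\cdot H>0$.

Let $\cO(-\Phi)$ be the saturation of $\cO(-\Gamma')$ in $\cE$. Then $\Gamma'-\Phi$ is effective, so $(\Theta-2\Phi)\cdot H>0$. The quotient is torsion-free of rank one, so $\Phi\cdot(\Theta-\Phi)\le c_2(\cE)$. Hence $(\Theta-2\Phi)^2\ge\Theta^2-4c>0$. Thus $\Theta$ and $\Theta-2\Phi$ lie in the same component of the positive cone, and the Hodge index theorem gives
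\[
\Theta\cdot(\Theta-2\Phi)\ge\Theta^2\sqrt{1-4c/\Theta^2}.
\]
To conclude, use $\sqrt{1-z}\ge1-z/2-z^2/2$ for $0\le z\le1$.
\end{proof}

\section{$\PGL(2,q)$}\label{pgl}

To the map $g:x\mapsto(ax+b)/(cx+d)$ we attach the form
\[
e_g(x,y)=(cx+d)y-(ax+b).
\]
Its zero set in $Y$ is the graph of $g$. We call this curve a \emph{circle} and denote it also by $g$. It has $q+1$ rational points, and a star consists of the circles through one rational point of $Y$.

Two distinct circles have intersection number $2$. If they share a rational point, then either they cross at two rational points, or they are \emph{tangent} at that point and have no other common point. The second case occurs precisely when $g^{-1}h$ is unipotent.

We also regard $G$ as the set of points of $\PG(3,q)=\mathbb P(M_2(\F_q))$ off the quadric $\det=0$. Let $\langle\,,\rangle$ be the polar form of $\det$, and put
\[
I(g,h)=\frac{\langle g,h\rangle^2}{\det g\,\det h}=\frac{\operatorname{tr}(g^{-1}h)^2}{\det(g^{-1}h)}.
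\]
Two distinct elements agree at a point of the projective line if and only if the line joining them meets the quadric. The rational points $P$ of $Y$ correspond to the points $\widehat P$ of the quadric, in such a way that $P\in g$ if and only if $\langle\widehat P,g\rangle=0$. So the star at $P$ is the intersection of $G$ with the tangent plane $\widehat P^\perp$.

Suppose that $q=r^2$. Let $U$ be a four-dimensional $\F_r$-subspace that spans $M_2(\F_q)$ over $\F_q$, with $\det U\subseteq\theta\F_r$ for some $\theta\in\F_q^*$. The Baer sets are exactly the intersections of $G$ with the subgeometries $\Pi=\mathbb P(U)\cong\PG(3,r)$ of this kind. Indeed, after a translation we have $\theta=1$, and $(U,\det)$ is one of the two non-degenerate quadratic spaces of dimension four over $\F_r$. These are realized by $M_2(\F_r)$ and by the Hermitian matrices, and every isometry of $(M_2(\F_q),\det)$ is a two-sided translation, possibly composed with transposition. Baer sets are intersecting because a quadratic polynomial over $\F_r$ splits over $\F_q$.

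For a Baer set $F=G\cap\Pi$, put $Z=\{P:\widehat P\in\Pi\}$. A plane $v^\perp$ meets $\Pi$ in a plane of $\Pi$ if $v\in\Pi$, and in a line of $\Pi$ otherwise. This has the following consequences.
\begin{enumerate}
\item[(B1)] If $P\in Z$, then the star at $P$ contains $r^2\mp r\le2q$ of the $r^3\mp r$ elements of $F$. If $P\notin Z$, then it meets $F$ within a line of $\Pi$.
\item[(B2)] A circle $h\notin F$ contains at most two points of $Z$, because $h^\perp$ meets $\Pi$ in a line and the quadric in a non-degenerate conic.
\item[(B3)] No circle contains $Z$, because the points $\widehat P$ with $P\in Z$ span $\Pi$.
\end{enumerate}
We shall also use the fact that a non-zero quadratic form over $\F_r$ vanishes on at most $2r^2+r+1\le3q$ points of $\Pi$.

Let $T(S_1,S_2)$ be the number of tangent pairs in $S_1\times S_2$.

\begin{lemma}\label{tangent}
For $q\ge4$ and $S_1,S_2\subseteq G$, we have
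\[
T(S_1,S_2)\le2|S_1||S_2|/q+(q+1)\sqrt{|S_1||S_2|}.
\]
\end{lemma}

\begin{proof}
Tangency defines the Cayley graph of $G$ on the class of a unipotent element $u\ne1$. Its eigenvalues are $(q^2-1)\chi(u)/\chi(1)$, for the irreducible characters $\chi$. By the character table~\cite[Section~3]{MS}, the linear characters give $q^2-1$. There are at most two of them, and they are eigenvectors with entries $\pm1$. The other characters give $0$, $q-1$ or $-(q+1)$. Expand the characteristic vectors of $S_1$ and $S_2$ in eigenvectors.
\end{proof}

\begin{lemma}\label{plane}
Let $q\ge4$. A plane that is not tangent to the quadric contains fewer than $11q$ elements of any intersecting set.
\end{lemma}

\begin{proof}
Suppose that it contains $n\ge11q$ of them. On the lines of the plane, the number of these elements has mean at least $n/(q+1)\ge1+n/(2q)$. Counting pairs shows that the squared deviations from the mean sum to at most $nq$. The plane meets the quadric in a conic with $q(q-1)/2$ external lines, each containing at most one of the elements. So $\frac{q(q-1)}2\cdot\frac{n^2}{4q^2}\le nq$, and $n\le8q^2/(q-1)<11q$, a contradiction.
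\end{proof}

\begin{lemma}\label{absorb}
Let $S$ be intersecting and let $F$ be a star or a Baer set. If $|S\cap F|\ge200q$, then $|S\cap F|\,|S\setminus F|\le36(q+1)^2$.
\end{lemma}

\begin{proof}
Note that $q>200$. Put $S_1=S\cap F$, $S_2=S\setminus F$ and $n_i=|S_i|$. Let $d_i(P)$ be the number of circles of $S_i$ through the rational point $P$, and write $z_+=\max(z,0)$. We claim that there is a set $Z$ of rational points with
\begin{equation}\label{twobounds}
\sum_{P\in h\cap Z}d_1(P)\le4q\quad(h\in S_2),\qquad
\sum_{P\notin Z}\left(d_1(P)-\frac{n_1}q\right)_+^2\le4qn_1 .
\end{equation}

If $F$ is a star, we may assume it is the star at $(\infty,\infty)$. Let $Z$ be the set of rational points outside $\F_q^2$. The first sum is zero. The circles of $S_1$ are lines of $\F_q^2$, so the second sum is at most $qn_1+n_1(n_1-1)-n_1^2\le qn_1$.

If $F$ is a Baer set, take $Z$ as above. The first bound follows from (B1) and (B2). On the lines of $\Pi$, the number of elements of $S_1$ has mean $n_1/(q+1)$, and the squared deviations sum to at most $(r^2+r)n_1\le2qn_1$. A line through an element of $G$ lies in at most two tangent planes, so the second bound follows from (B1).

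Now $\sum_Pd_2(P)=(q+1)n_2$ and $\sum_Pd_2(P)^2\le(q+1)n_2+2n_2^2$. By~\eqref{twobounds} and the Cauchy-Schwarz inequality,
\begin{align*}
2n_1n_2-T(S_1,S_2)&=\sum_Pd_1(P)d_2(P)\\
&\le4qn_2+\frac{q+1}q\,n_1n_2+\sqrt{4qn_1}\left(\sqrt{(q+1)n_2}+\sqrt2\,n_2\right).
\end{align*}
We have $4q\le n_1/50$ and $\sqrt{8qn_1}\le n_1/5$. Lemma~\ref{tangent} therefore gives $n_1n_2/2\le3(q+1)\sqrt{n_1n_2}$.
\end{proof}

\section{Auxiliary lemmas}\label{aux}

Throughout this section $L$ is a sufficiently large multiple of $10$, we have $q\ge L$, and $S$ is an intersecting set with
\begin{equation}\label{standing}
N=|S|=Lq,\qquad T=T(S,S)\le q^2/L .
\end{equation}
All implied constants are independent of $L$ and $q$. Our aim is the following.

\begin{proposition}\label{key}
There is an absolute constant $c^*>0$ such that, under~\eqref{standing}, some plane of $\PG(3,q)$ or some Baer set contains at least $c^*N$ elements of $S$.
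\end{proposition}

The first step is to interpolate many circles of $S$ by a single circle that depends polynomially on a point $(x,y)$.

\begin{lemma}\label{phi}
After replacing $S$ by a translate, there are a subset $S'\subseteq S$ of size $N'\ge N/3$ and a form
\[
\varphi(x',y')=\alpha x'y'+\beta x'+\gamma y'+\varepsilon
\]
with the following properties.
\begin{enumerate}
\item[(a)] The coefficients lie in $k[x,y]$, have no common factor, and have degree at most $(1+O(1/L))q$ in each variable.
\item[(b)] $\varphi(x,y)=\varphi(x^q,y^q)=0$.
\item[(c)] For $g\in S'$, the restriction of $\varphi$ to $(x,y)\in g$ is $e_g(x',y')$ times a non-zero function on $g$.
\item[(d)] Let $\nu_P$ be the least order of vanishing of the coefficients at $P$, and let $d_P$ be the number of circles of $S'$ through $P$. Then, with sums over $P\in\F_q^2$,
\[
\sum_P\nu_P^2\le3q^2,\qquad\sum_{P\in g}\nu_P\le3q\quad(g\in S'),\qquad\sum_Pd_P\nu_P\ge2N'q-10q^2 .
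\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X$ be the blow-up of $Y$ at its $(q+1)^2$ rational points, and let $V$ be the four-dimensional space of forms in $x',y'$ of bidegree $(1,1)$. Evaluation at $(x,y)$ is a surjection $V\otimes\cO_X\to\cO(H)$. In affine coordinates its kernel has basis $x'-x$, $y'-y$, $(x'-x)(y'-y)$. The values of these forms at $(x^q,y^q)$ generate the ideal of the rational points. So evaluation at $(x^q,y^q)$ maps the kernel onto $\cO(qH-E)$. The kernel of this second map is a subbundle $W\subset V\otimes\cO_X$ of rank two, and $\ch W=4-e^H-e^{qH-E}$. With $M=(q+1)H-E$ we get
\[
c_1(W)=-M,\qquad M^2=(q+1)^2,\qquad c_2(W)=q^2+1 .
\]
The divisor $M$ is nef because $W^*$ is globally generated.

For $g\in S$ let $C_g\subset X$ be its strict transform, and put $D=\sum_{g\in S}C_g$. Then $C_g^2=1-q$ and $M\cdot C_g=q+1$. Since $S$ is intersecting, for $g\ne h$ the number $C_g\cdot C_h$ is $1$ if $g,h$ are tangent and $0$ otherwise. Hence $\Theta=M+D$ has $\Theta\cdot C_g\ge2$, so it is nef, and
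\[
\Theta^2=(q+1)^2+N(q+3)+T\ge Lq^2 .
\]

As $g$ is defined over $\F_q$, the constant form $e_g$ is a nowhere vanishing section of $W|_{C_g}$. The quotient $\mathcal N_g$ is a line bundle of degree $-(q+1)$ on $C_g$. Let $\cE$ be the kernel of $W\to\bigoplus_g\mathcal N_g$. The target has pure dimension one, so $\cE$ is locally free. The cokernel has finite length, so $c_1(\cE)=-\Theta$ and
\[
\ch_2(\cE)\ge\ch_2(W)-\sum_g\left(\deg\mathcal N_g-\tfrac12C_g^2\right)=\ch_2(W)+\tfrac12N(q+3).
\]
Therefore $c_2(\cE)\le q^2+1+T/2\le(1+1/L)q^2$. Lemma~\ref{unstable} gives a non-zero map $\cO(-\Phi')\to\cE$ with
\[
\Phi'\cdot H<N+q+1,\qquad\Theta\cdot\Phi'\le(1+O(1/L))q^2 .
\]

Compose this map with $\cE\subset V\otimes\cO_X$ and remove the divisorial part $D_0$ of its zero locus. We obtain a section $\varphi$ of $V\otimes\cO(\Phi)$ with finitely many zeros, where
\[
\Phi=\Phi'-D_0=\delta_1H_1+\delta_2H_2-\sum_P\nu_PE_P .
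\]
Thus $\Phi$ is nef. The coefficients of $\varphi$ are forms of bidegree $(\delta_1,\delta_2)$ with no common factor and with least order $\nu_P$ at $P$. Property (b) holds by the definition of $W$.

Let $S'$ consist of the $g\in S$ such that $C_g$ is not a component of $D_0$. Then (c) holds. Also $2|S\setminus S'|\le D_0\cdot H<N+q+1$, so $N'\ge N/3$.

Since $\Theta$, $M$ and $\Phi$ are nef, both $M\cdot\Phi$ and $D\cdot\Phi$ are at most $(1+O(1/L))q^2$. Intersecting $\Phi$ with the strict transforms of the rational lines in each ruling gives $\sum_P\nu_P\le(q+1)\min(\delta_1,\delta_2)$. Hence
\[
M\cdot\Phi=(q+1)(\delta_1+\delta_2)-\sum_P\nu_P\ge(q+1)\max(\delta_1,\delta_2),
\]
which proves (a).

Put $u=\alpha x+\gamma$ and $w=\alpha y+\beta$. By (b),
\begin{gather}
\varphi=\alpha(x'-x)(y'-y)+w(x'-x)+u(y'-y),\label{expand}\\
\alpha(x^q-x)(y^q-y)+w(x^q-x)+u(y^q-y)=0 .\label{frob}
\end{gather}
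So $x^q-x$ divides $u$ and $y^q-y$ divides $w$. By (c) both $u$ and $w$ are non-zero, and hence $\delta_1,\delta_2\ge q-1$.

The first two bounds in (d) follow from $\Phi^2\ge0$ and $\Phi\cdot C_g\ge0$. The sum of $d_P\nu_P$ over all rational points equals $\sum_{g\in S'}(\delta_1+\delta_2-\Phi\cdot C_g)$. It therefore lies between $N'(\delta_1+\delta_2)-2q^2$ and $N'(\delta_1+\delta_2)$. By averaging, each ruling has a rational line that contributes at most $3N'\le3q^2$. Translate $S$ so that these are the lines $x=\infty$ and $y=\infty$. The last bound follows.
\end{proof}

Next we show that $\varphi$ has a very special shape. Subscripts $x$ and $y$ denote partial derivatives.

\begin{lemma}\label{lambda}
There are $\omega=O(q/L)$ and polynomials $\lambda_{00},\lambda_{10},\lambda_{01},\lambda_{11}\in k[x^p,y^p]$, with no common factor and of degree at most $\omega$ in each of $x$ and $y$, such that
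\begin{equation}\label{relation}
d\lambda_{10}+b\lambda_{11}-c\lambda_{00}-a\lambda_{01}=0\quad\text{on }g
\end{equation}
for every $g:x\mapsto(ax+b)/(cx+d)$ in $S'$.
\end{lemma}

\begin{proof}
By~\eqref{frob} we can write
\[
u=A(x^q-x),\qquad w=-B(y^q-y),\qquad\alpha=B-A ,
\]
where $A,B\in k[x,y]$ are non-zero. They are coprime by~\eqref{expand} and Lemma~\ref{phi}(a). Moreover $\deg_xA$ and $\deg_yB$ are $O(q/L)$, and $A,B,\alpha,u,w$ have degree at most $2q$ in each variable. On $g\in S'$ we have $cu=\alpha(cx+d)$ by Lemma~\ref{phi}(c), that is,
\begin{equation}\label{AB}
B(cx+d)=A(cx^q+d)\quad\text{on }g .
\end{equation}

Consider the formal arc
\[
P(\tau)=\left(x+u\tau,\ y-\frac{w\tau}{1+\alpha\tau}\right).
\]
By~\eqref{expand} we have $\varphi(P(\tau))=0$. So, when $(x,y)$ is the generic point of $g\in S'$, the arc lies on $g$, and we may substitute it in~\eqref{AB}. This multiplies $cx+d$ by $1+\alpha\tau$ and leaves $cx^q+d$ unchanged modulo $\tau^q$. Put $n=L/10$. Using~\eqref{AB} again, we obtain on $g$
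\begin{equation}\label{flow}
(1+\alpha\tau)\,A\cdot B(P(\tau))\equiv B\cdot A(P(\tau))\pmod{\tau^n}.
\end{equation}
For $i<n$, the coefficient of $\tau^i$ in the difference of the two sides has degree at most $2q(i+2)<N'$ in $y$. It is divisible by the $N'$ distinct irreducible polynomials $e_g$, so it is zero. Thus~\eqref{flow} holds in $k[x,y][[\tau]]$. Its coefficient of $\tau$ reads
\begin{equation}\label{ode}
A\,v(B)-B\,v(A)=AB(A-B),\qquad v=A(x^q-x)\partial_x+B(y^q-y)\partial_y .
\end{equation}

We now examine the factors of $A$. Suppose first that $y-y_0$, with $y_0\in\F_q$, divides $A$ with multiplicity $m\ge1$. After a translation, $y_0=0$. Modulo $y$ we have $u\equiv0$, $\alpha\equiv B\not\equiv0$ and $w/y\equiv B$. So the second coordinate of $P(\tau)$ is $y$ times a series congruent to $(1+B\tau)^{-1}$. Dividing~\eqref{flow} by $y^m$ and putting $y=0$ gives
\[
\bigl(1+B(x,0)\tau\bigr)^{m+1}\equiv1\pmod{\tau^n}.
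\]
Hence $p\mid m+1$ and $m+1\ge n$. Let $f_2(y)$ be the product of the distinct factors of $A$ of this kind. Then $\deg f_2\le2q/(n-1)=O(q/L)$.

Let $h$ be any other irreducible factor of $A$, of multiplicity $m$. By~\eqref{ode} and coprimality, $A$ divides $v(A)$, and hence divides $(y^q-y)A_y$. So $h^m\mid A_y$. This gives $h\mid mh_y$, and therefore $(h^m)_y=0$. Altogether, $(f_2A)_y=0$.

Interchanging $x$ and $y$, and replacing each $g$ by $g^{-1}$, replaces $(A,B)$ by $(-B,-A)$. So there is likewise a divisor $f_1(x)$ of $x^q-x$, of degree $O(q/L)$, with $(f_1B)_x=0$. Put $f=f_1f_2$, $\tilde A=fA$ and $\tilde B=fB$. Then $\tilde A_y=\tilde B_x=0$, and
\[
\omega:=\max(\deg_x\tilde A,\deg_y\tilde B)=O(q/L).
\]
Equation~\eqref{ode} remains true when $A$ and $B$ are replaced throughout by $\tilde A$ and $\tilde B$, as both sides are multiplied by $f^3$. It then becomes
\[
(\tilde A-x\tilde A_x)+x^q\tilde A_x=(\tilde B-y\tilde B_y)+y^q\tilde B_y .
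\]
Both partial derivatives of this common value vanish. In its monomials, the exponents of $x$ and of $y$ lie in $[0,\omega]\cup[q,q+\omega]$. So it equals $\Lambda(x^q,y^q)$, where
\[
\Lambda(x',y')=\lambda_{00}+\lambda_{10}x'+\lambda_{01}y'+\lambda_{11}x'y'
\]
and the $\lambda_{ij}\in k[x^p,y^p]$ have degree at most $\omega<q$ in each variable. Comparing terms gives
\begin{equation}\label{shape}
\tilde A=\Lambda(x,y^q),\qquad\tilde B=\Lambda(x^q,y).
\end{equation}

The greatest common divisor of the $\lambda_{ij}$ is a $p$-th power dividing the squarefree polynomial $f=\gcd(\tilde A,\tilde B)$, so it is constant. Finally, substitute~\eqref{shape} in~\eqref{AB}. On $g$ we have $y(cx+d)=ax+b$ and $y^q(cx^q+d)=ax^q+b$, and the result is $x^q-x$ times~\eqref{relation}.
\end{proof}

If the $\lambda_{ij}$ are constant, then~\eqref{relation} is a non-trivial linear relation on $S'$. Expanding it in a basis of $k$ over $\F_q$ shows that $S'$ lies in a plane of $\PG(3,q)$. When $q$ is prime this always happens, since $\omega<q$. The next lemma deals with the other case.

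\begin{lemma}\label{subfield}
There is an absolute constant $c_0>0$ with the following property. If the $\lambda_{ij}$ are not all constant, then there is a proper subfield of $\F_q$ that contains $I(g,h)$ for at least $c_0N^2$ pairs $(g,h)\in S\times S$.
\end{lemma}

\begin{proof}
Write $\lambda_{ij}=\mu_{ij}^s$, with $s$ a power of $p$ as large as possible. Then $p\le s\le\omega<q$. The $\mu_{ij}$ have no common factor and have degree at most $\omega/s$ in each variable. For $\partial=\partial_x$ or $\partial=\partial_y$, the $\partial\mu_{ij}$ are not all zero. It follows that some minor
\[
J=\mu_{ij}\,\partial\mu_{i'j'}-\mu_{i'j'}\,\partial\mu_{ij}
\]
is non-zero, since otherwise each $\mu_{ij}$ would divide its own derivative. Fix such a $J$, and put $Q=\mu_{00}\mu_{11}-\mu_{10}\mu_{01}$. Both $J$ and $Q$ have degree at most $2\omega/s$ in each variable. A non-zero polynomial with these degrees vanishes identically on at most $2\omega/s$ circles. On any other circle its orders of vanishing sum to at most $4\omega/s$.

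To study a point $P\in\F_q^2$, we translate it to the origin, replacing $\Lambda(x',y')$ by $\Lambda((x',y')+P)$. This preserves~\eqref{shape}, and hence~\eqref{relation}. It changes the $\mu_{ij}$ by a constant invertible linear map, which preserves $Q$ and the span of the minors. In these coordinates let $k_P$ be the least order of $\mu_{00},\mu_{10},\mu_{01}$ at the origin. These three polynomials are not all zero, so $sk_P\le2\omega<q-1$.

\smallskip
\emph{Step 1: the orders $\nu_P$.} By~\eqref{expand}, the number $\nu_P+\ord_Pf$ is the least order of $\tilde B-\tilde A$, $x\tilde A$ and $y\tilde B$. By~\eqref{shape}, up to terms of order at least $q$, these polynomials are
\[
y\lambda_{01}-x\lambda_{10},\qquad x\lambda_{00}+x^2\lambda_{10},\qquad y\lambda_{00}+y^2\lambda_{01}.
\]
There is no cancellation within any of them, because the $\lambda_{ij}$ lie in $k[x^p,y^p]$. So the least order is $sk_P+1$. As $\ord_Pf\le2$, we get
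\begin{equation}\label{orders}
sk_P-1\le\nu_P\le sk_P+1 .
\end{equation}

Let $R=\{P\in\F_q^2:k_P=1,\ J(P)\ne0\}$. On $R$ we have $\nu_P\ge s/2$, so Lemma~\ref{phi}(d) gives
\begin{equation}\label{Rsize}
|R|\le12q^2/s^2 .
\end{equation}
Every minor has order at least $k_P-1$ at $P$. Hence $k_P\le2\ord_PJ$ for $P\notin R$. By~\eqref{orders}, a circle $g$ on which $J$ does not vanish identically satisfies
\[
\sum_{P\in g\cap\F_q^2}\nu_P\le q+s|g\cap R|+8\omega .
\]
The other circles of $S'$ number at most $\omega$ and contribute at most $3q$ each. Summing over $S'$ and using Lemma~\ref{phi}(d), we obtain
\begin{equation}\label{incid}
\sum_{P\in R}d_P\ge(1-O(1/L))\frac{N'q}s\ge\frac{N'q}{2s}.
\end{equation}

\smallskip
\emph{Step 2: $Q=0$.} The polynomial $Q$ vanishes on $R$. If it were non-zero, we would have
\[
\sum_{P\in R}d_P\le\frac{4\omega}sN'+\frac{2\omega}sq\le\frac{6\omega N'}s,
\]
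contrary to~\eqref{incid}.

\smallskip
\emph{Step 3: if $P\in R$ and $d_P\ge4(s+1)$, then at least $d_P^2/16$ ordered pairs of circles $g,h\in S'$ through $P$ satisfy $I(g,h)^s=I(g,h)$.}

Take $P$ to be the origin. Since $J(P)\ne0$, we have $\mu_{11}(P)\ne0$. The functions $\xi=-\mu_{01}/\mu_{11}$ and $\eta=-\mu_{10}/\mu_{11}$ vanish at $P$, and $\mu_{00}=\mu_{11}\xi\eta$ by Step~2. Again since $J(P)\neq0$, the values $\xi_x,\xi_y,\eta_x,\eta_y$ at $P$ are not all zero. Below, these symbols denote the values at $P$.

A circle through $P$ has the form $y=tx/(1-\kappa x)$, with $t\in\F_q^*$ and $\kappa\in\F_q$. We call $t$ its slope. For two such circles,
\[
I(g,h)=2+t_g/t_h+t_h/t_g .
\]
For a circle of $S'$, taking $s$-th roots in~\eqref{relation} gives
\begin{equation}\label{mobius}
\eta=\frac{t^{1/s}\xi}{1-\kappa^{1/s}\xi}
\end{equation}
along the circle. Write $\xi=\sum\xi_ix^i$ and $\eta=\sum\eta_ix^i$ along it, so that $\xi_1=\xi_x+t\xi_y$ and $\eta_1=\eta_x+t\eta_y$. Expanding~\eqref{mobius} to third order gives $\eta_1=t^{1/s}\xi_1$ and $\eta_1\eta_3-\eta_2^2=t^{2/s}(\xi_1\xi_3-\xi_2^2)$. Hence
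\begin{gather}
\eta_x+t\eta_y=t^{1/s}(\xi_x+t\xi_y),\label{first}\\
\xi_1^2(\eta_1\eta_3-\eta_2^2)=\eta_1^2(\xi_1\xi_3-\xi_2^2).\label{schwarz}
\end{gather}
(The second equation is the invariance of the Schwarzian derivative, in a form valid in all characteristics.)

The $s$-th power of~\eqref{first} is a non-trivial equation of degree at most $s+1$ in $t$. So at most $s+1$ slopes occur. Call a slope \emph{heavy} if it belongs to at least three circles of $S'$ through $P$. At least $d_P/2$ of the circles have heavy slopes. If there are at most two heavy slopes, then some $d_P/4$ circles share a slope. For any two of them $I(g,h)=4$, and we are done.

Suppose that there are at least three heavy slopes. Using $y=tx+t\kappa x^2+t\kappa^2x^3+\cdots$, we see that $\xi_1\xi_3-\xi_2^2$ is a polynomial of degree at most two in $\kappa$. Its coefficient of $\kappa^2$ is $t\xi_y\xi_1-t^2\xi_y^2=t\xi_x\xi_y$. The same holds for $\eta$. For a heavy slope, \eqref{schwarz} holds for three values of $\kappa$, and so
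\[
(\xi_x+t\xi_y)^2\eta_x\eta_y=(\eta_x+t\eta_y)^2\xi_x\xi_y .
\]
This holds for three values of $t$, hence identically. With $\Delta=\xi_x\eta_y-\xi_y\eta_x$, the coefficients of $1$ and $t^2$ give
\[
\xi_x\eta_x\Delta=\xi_y\eta_y\Delta=0 .
\]
If $\Delta=0$, then $\xi_1$ and $\eta_1$ are proportional as polynomials in $t$, and not both zero. Then~\eqref{first} has at most two solutions, a contradiction. So either $\xi_y=\eta_x=0$ or $\xi_x=\eta_y=0$. By~\eqref{first}, either $t^{1/s}/t$ or $t^{1/s}t$ is the same for all circles of $S'$ through $P$. Thus $(t_g/t_h)^s=(t_g/t_h)^{\pm1}$, and $I(g,h)^s=I(g,h)$ for all the pairs.

\smallskip
\emph{Step 4: counting.} By~\eqref{Rsize}, the points of $R$ with $d_P<4(s+1)$ contribute at most $72q^2/s\le N'q/(4s)$ to~\eqref{incid}. By the Cauchy-Schwarz inequality, the sum of $d_P^2$ over the other points of $R$ is at least $N'^2/192$. Step~3 therefore gives at least $N'^2/3072$ triples $(P,g,h)$ with $I(g,h)\in\F_s\cap\F_q$. At most $(q+1)N'=O(N'^2/L)$ of them have $g=h$, and every other pair occurs at most twice. As $s<q$, the lemma follows.
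\end{proof}

\noindent\textsc{Proof of Proposition~\ref{key}.}
If the $\lambda_{ij}$ are constant, then $S'$ lies in a plane and we are done. Otherwise let $\F_r$ be the subfield given by Lemma~\ref{subfield}. We may assume that every plane contains fewer than $c_0^4N/6$ elements of $S$.

By convexity, at least $c_0^4N^5$ tuples $(g_1,\dots,g_4,h)\in S^5$ have $I(g_i,h)\in\F_r$ for all $i$. In at most $c_0^4N^5/2$ of them the $g_i$ are linearly dependent. So we can fix independent matrices $g_1,\dots,g_4$ for which there are at least $c_0^4N/2$ such elements $h$. At least half of these $h$ have representatives with one and the same determinant $\theta$, and we use these representatives. Then
\[
\langle g_i,h\rangle^2\in\theta\det(g_i)\F_r\qquad(1\le i\le4).
\]
The elements of $\F_q$ whose squares lie in a given one-dimensional $\F_r$-subspace are covered by at most two such subspaces. Hence there are $z_1,\dots,z_4\in\F_q^*$ such that
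\[
U=\{z\in M_2(\F_q):\langle g_i,z\rangle\in z_i\F_r\text{ for }1\le i\le4\}
\]
contains at least $c_0^4N/64$ of the representatives. For large $L$ this number exceeds $3q$.

The $\F_r$-space $U$ has dimension four and spans $M_2(\F_q)$. As $\mathbb P(U)$ has at most $2r^3$ points, we get $r^3>q$, and so $q=r^2$. Take $\zeta\in\F_q\setminus\F_r$ and write $\theta^{-1}\det=Q_1+\zeta Q_2$ on $U$, with $Q_1,Q_2$ quadratic forms over $\F_r$. Then $Q_2$ vanishes on more than $3q$ points, so $Q_2=0$. Thus $G\cap\mathbb P(U)$ is a Baer set, and $c^*=\min(1/3,c_0^4/64)$ will do. \qed

\section{Proof of Theorem~\ref{main}}\label{proof}

Fix $L$ large enough for Section~\ref{aux} and such that $c^*L\ge200$. Let $S$ be intersecting. If $|S|<3L^3q$, then any star will do, with $C=9L^6$. So assume that $|S|\ge3L^3q$.

By~\cite{MS} we have $|S|\le q(q-1)$. Hence $q>L$, and Lemma~\ref{tangent} gives $T(S,S)\le3q|S|$. In a uniformly random subset of $S$ of size $Lq$, the expected number of ordered tangent pairs is at most
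\[
\left(\frac{Lq}{|S|}\right)^23q|S|\le\frac{q^2}L .
\]
So some subset satisfies~\eqref{standing}. By Proposition~\ref{key} and Lemma~\ref{plane}, there is a star or a Baer set $F$ with $|S\cap F|\ge200q$. Lemma~\ref{absorb} shows first that $|S\setminus F|\le|S\cap F|$, and then that $|S|\,|S\setminus F|\le72(q+1)^2$. This proves the theorem. \qed

\medskip
\noindent\textsc{Proof of Corollary~\ref{cor}.}
Let $F$ be as in Theorem~\ref{main}, so that $|S\setminus F|\le\sqrt C\,q$. This proves (i). It also shows that in (ii) we need only consider the case where $F$ is a Baer set.

Suppose that there is $h\in S\setminus F$. By (B1) and (B2), there are at most $(q+1)(r+1)+4q$ incidences between the points of $h$ and the circles of $F$. Each circle of $S\cap F$ accounts for two of them, unless it is tangent to $h$. The circles tangent to $h$ are zeros of the non-zero quadratic form $g\mapsto\langle g,h\rangle^2-4\det g\det h$. Some $\F_r$-component of this form is non-zero on $U$, so $F$ contains at most $3q$ of them. Hence $|S|\le q^{3/2}/2+O(q)<q^{3/2}-q$.

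If $S=F$, then $\dv(S)=r^3-r^2$ by (B1). If $S\subsetneq F$, take $g\in F\setminus S$ and, by (B3), a point $P\in Z$ not on $g$. Fewer than $r^3-r^2$ elements of $S$ lie outside the star at $P$. \qed

\section{Comments}\label{comments}

We first show that Theorem~\ref{main} is sharp up to the constant. The elements fixing at least two of $0,1,\infty$ form an intersecting set of size $3q-5$ and diversity $q-2$. A Baer set contains only $O(\sqrt q)$ of them. So both Theorem~\ref{main} and Corollary~\ref{cor}(i) have the right order for every $q$.

At the other end, exactly $q(q-1)/2$ elements of a star meet a given element outside it. This gives an intersecting set of size $q(q-1)/2+1$ that lies in no star. Combined with Theorem~\ref{main}, the same count shows that every intersecting set with more than $q(q-1)/2+O(1)$ elements lies in a star. For large $q$ this includes the stability theorems of~\cite{Pl} and~\cite{Ad} for $\PGL(2,q)$.

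For even $q$ the bound is attained at all intermediate sizes. Let $W$ be an additive subgroup of $\F_q$ with $2\le|W|\le q/16$, and let $W^\perp$ be its orthogonal complement under the trace form. Put
\[
S=\{x\mapsto ab^2x+b:\ a\in W^\perp\setminus\{0\},\ b\in\F_q^*\}\cup\{x\mapsto d/x:\ d\in W\setminus\{0\}\}.
\]
The equation $ab^2x+b=d/x$ becomes $z^2+z=ad$ with $z=abx$, and this is solvable because $ad$ has trace zero. So $S$ is intersecting, and $|S|\ge q^2/(2|W|)$. The stabilizer of $\infty$ misses $|W|-1$ elements of $S$. Every other star or Baer set contains at most $2q$ of the affine maps, and so misses more. Hence $|S|\,|S\setminus F|\ge q^2/4$ for every choice of $F$.

The constant $C$ given by our proof is effective but very large, and we have not tried to optimize it. In particular, for small $q$ Theorem~\ref{main} adds nothing to~\cite{MS} and~\cite{Ad}. For non-square $q$ we have determined the maximum diversity only up to a constant factor, which leaves the following question.

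\begin{problem}
Is the maximum diversity of an intersecting set of $\PGL(2,q)$ equal to $(1+o(1))q$ as $q\to\infty$ through non-squares?
\end{problem}

\end{document}
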